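\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{rem}{Remark}

\newenvironment{block}
 {\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\topsep}{1pt}%
  \setlength{\itemsep}{1pt}\setlength{\parsep}{0pt}}}
 {\end{list}}
\newcommand{\f}[1]{\operatorname{#1}}
\newcommand{\fld}[1]{.\mathrm{#1}}
\newcommand{\hole}{\,\square\,}

\title{\textbf{Optimal Batch-Parallel 2-3 Trees via Streams}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Keywords}

2-3 trees, finger trees, futures, batch updates, memory contention.

\section*{Abstract}

We give a short proof of Lim's theorem on batch-parallel 2-3 trees. The theorem says that a sorted batch of $b$ searches, insertions and deletions can be applied to a 2-3 tree with $n$ items in $O(b\log(\frac nb+1)+b)$ work and $O(\log b+\log n)$ span. The bounds hold in the worst case, for every schedule, on an asynchronous pointer machine that queues simultaneous accesses to a memory location. Optimal union, intersection and difference of persistent sorted sets follow.

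Our algorithm sends trees along the edges of the batch \textbf{one height at a time}, from the top when splitting and from the bottom when joining. Each internal node of the batch runs one short loop in each direction, and a single observation bounds the span of both. The algorithm needs only forks, thread joins, reads and writes. This also answers Lim's question of whether the bounds can be attained without fetch-and-add.

\section{Introduction}

A \textbf{multithreaded} program creates threads as it goes and has no control over when they run. Its cost is described by its \textbf{work}, the total time of its instructions, and its \textbf{span}, the time along the longest chain of dependent instructions. In the \textbf{QRMW} (queued read-modify-write) model \cite{DHW}, simultaneous accesses to a memory location, including reads, wait in line. An algorithm for this setting can rely neither on a common clock nor on cheap sharing.

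Consider applying a sorted batch of $b$ operations to a balanced search tree with $n$ items. The natural method is to split the tree into $b$ parts, apply one operation to each, and join the results. Done by binary recursion, this has $\log b$ levels, each of which may take $\log n$ span. Lim \cite{Lim} showed that for 2-3 trees the levels can be overlapped, so that the product becomes a sum, while keeping optimal work and bounded contention.

In Lim's algorithm many joins descend through a shared tree at once. The proof needs a reactivation protocol to drive queues at the tree nodes, a binary encoding of spines to predict overflows, a table of eleven local adjustments, and an argument that all interleavings produce the same tree. The splitting phase has its own queue invariants and termination protocol.

This paper proves the same theorem with none of these. In our algorithm each tree is held by one thread at a time, so correctness is a matter of two sequential loop invariants. The only results we assume are the textbook sequential operations on 2-3 trees.

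\section{Related Work}

Paul, Vishkin and Wagener \cite{PVW} introduced pipelined batch operations on 2-3 trees, with $O(b\log n)$ work. Akhremtsev and Sanders \cite{AS} reached optimal work and logarithmic time for $(a,b)$-trees. Both results are for the synchronous PRAM.

Among multithreaded algorithms, the join-based set operations of Blelloch, Ferizovic and Sun \cite{BFS} are simple and work-optimal, with span $O(\log b\log n)$. Blelloch, Fineman, Gu and Sun \cite{BFGS} obtain logarithmic span by a many-way recursion, in a model that does not charge for concurrent reads. De Man and Dhulipala \cite{DD} give simple treap algorithms using compare-and-swap, with optimal expected work and logarithmic span with high probability. Recent B-tree algorithms \cite{GGKS,MGSX} aim at I/O efficiency and have larger span bounds. None of these results gives Lim's worst-case bounds under queued contention, and we know of no other proof of them.

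Our ingredients have the following sources. From \cite{Lim} we keep the three-phase plan, the idea of pushing the tree down the batch, and the way of counting work. Lemmas~\ref{lem:sum}, \ref{lem:hill} and~\ref{lem:pieces} are versions of elementary facts used there, and we prove them again. Streams built from futures go back at least to Halstead \cite{Hal}, and Blelloch and Reid-Miller \cite{BR} used futures to pipeline tree algorithms, including splitting. The representation used in our joining phase is a variant of the 2-3 finger tree of Hinze and Paterson \cite{HP}, and our concatenation loop is adapted from theirs. What we add is that this concatenation can be pipelined across the whole batch, and that splitting by height fits the same analysis in the opposite direction.

\section{Main Results}

An \textbf{access} is a search, update, insertion or deletion of an item, which may carry a value. Items are linearly ordered and can be compared in $O(1)$ steps. A \textbf{batch} is given at the leaves of a balanced binary tree (Section~\ref{sub:prelim}). Logarithms are binary, and in span bounds they are taken to be at least $1$.

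\begin{thm}[Sorted Batch Access]\label{thm:main}
Let $T$ be a sorted 2-3 tree with $n$ items, and let $I$ be an item-sorted batch of $b\ge1$ accesses to distinct items. On the QRMW pointer machine, $I$ can be performed on $T$ deterministically in
\[
O\left(b\log\left(\tfrac nb+1\right)+b\right)\text{ work}\qquad\text{and}\qquad O(\log b+\log n)\text{ span}
\]
under every schedule. Each access is tagged with its result and with a pointer to the leaf of its item, if there is one. Memory is accessed only by reads and writes, and at most two accesses to any location are pending at once.
\end{thm}

\begin{thm}[Sorted Sets]\label{thm:sets}
Given sorted 2-3 trees of sizes $1\le m\le n$, their union, their intersection and either difference can be computed as a sorted 2-3 tree in $O(m\log(\frac nm+1))$ work and $O(\log m+\log n)$ span, with the same guarantees on schedules and memory accesses. The inputs are left unchanged.
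\end{thm}

As noted in \cite{Lim}, the work in Theorem~\ref{thm:main} is optimal in the comparison model for $b\le n$, and the span is optimal for pointer-based structures. That paper also gives auxiliary operations for unsorted batches and reverse-indexing. We do not reprove those. Between batches we keep the same kind of tree, so they can still be run on it.

\section{Key Ideas}

Joining 2-3 trees is hard to pipeline because a tree is entered at its root, while overflows start below and move up. So we cut a tree open along its leftmost and rightmost paths and list the subtrees that fall off, shortest first. There are $O(1)$ of each height. Two such lists can be concatenated much as two numbers are added: read height $h$ from both, combine it with a carry of bounded size, output height $h$, and keep a new carry. The next concatenation can use this output at once. A whole tree of concatenations therefore takes span proportional to its depth \emph{plus} the number of heights.

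Splitting runs the other way. An interval of leaves is covered by its maximal subtrees, again $O(1)$ of each height. To divide the interval at a pivot, read these subtrees tallest first and send each left or right. At most one subtree of each height straddles the pivot, and its children are carried to the next height.

\section{Parallel Computation Model}

We use the model of \cite{Lim}. Memory consists of nodes with $O(1)$ fields, reached through pointers, with no pointer arithmetic. In $O(1)$ steps a thread can create a node, \textbf{fork} a thread and get a reference to it, or \textbf{terminate}. Given a reference to another thread it can also \textbf{wait for} that thread to terminate, using $O(1)$ instructions. This last primitive is called ``join'' in \cite{Lim}; we reserve that word for trees.

The \textbf{execution DAG} has a vertex for each executed instruction. Edges lead from an instruction to the next one of the same thread, from a fork to the start of the new thread, and from the end of a thread to the instruction after each wait for it. A vertex is weighted by its duration, including time spent in the queue of a memory field. Work is the total weight and span is the largest weight of a path. Our queues will have length at most two, so it suffices to count instructions. To make two calls ``in parallel'' is to fork both and wait for both.

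\section{Streams}

We need one derived synchronization primitive. A \textbf{generator} is a sequential procedure with $O(1)$ local variables that yields a nonempty finite sequence of messages, called its \textbf{stream}. A stream is stored as a linked list of cells, each filled in by its own thread.

\begin{defn}[Stream Operations]~
\begin{block}
\item \textbf{Start( generator $G$ ):}
 \begin{block}
 \item Create a cell $c$ with $c\fld{next}=\mathit{null}$.
 \item Fork a thread that runs $G$ with current cell $c$, and store its reference in $c\fld{thread}$. Return $c$.
 \end{block}
\item \textbf{Yield( message $x$ )}, in a generator with current cell $c$:
 \begin{block}
 \item Set $c\fld{message}:=x$.
 \item Unless $x$ is the last message, set $c\fld{next}:=\f{Start}(\text{the rest of this generator})$.
 \item Terminate.
 \end{block}
\item \textbf{Read( $S$ )}, where $S$ is the reader's private pointer to a cell:
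 \begin{block}
 \item Wait for $S\fld{thread}$. Set $x:=S\fld{message}$ and $S:=S\fld{next}$. Return $x$.
 \end{block}
\end{block}
\end{defn}

Each operation is $O(1)$ instructions, since the rest of a generator is described by its local variables. A reader has exhausted the stream when its pointer is $\mathit{null}$. All writes to a cell precede all reads of it in the execution DAG, so every reader receives exactly the yielded sequence, whatever the schedule. Our streams have at most two readers, so at most two accesses to a field of a cell are ever pending.

\begin{lem}[Pipeline Span]\label{lem:pipe}
Consider a collection of generators and readers, called \textbf{stages}, each with a \textbf{rank} in $\{0,\dots,D\}$. Suppose each stage runs in \textbf{rounds} of $O(1)$ instructions, labelled by increasing numbers from $\{0,\dots,K\}$, and yields only at the end of a round. Suppose a message yielded in round $i$ is read only in round $i$ of stages of higher rank. Then any path of the execution DAG that stays within these rounds has $O(D+K+1)$ instructions.
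\end{lem}
\begin{proof}
An edge between different rounds leads either to the next round of the same stage, or to the equally numbered round of a stage of higher rank. Either way, rank plus round number increases. This sum lies between $0$ and $D+K$.
\end{proof}

\section{Basic Parallel Batch Operations}

\subsection{Preliminaries \& Notation}\label{sub:prelim}

A \textbf{batch} is a binary tree in which every internal node has two children and every node of height $j$ has at least $2^{j/c}$ leaves below it, for a fixed constant $c$. With $c=2$ this includes height-balanced trees, and also 2-3 trees in which each ternary node is replaced by two binary nodes. A batch with $b$ leaves has height $O(\log b)$, so a parallel recursion over it costs $O(b)$ work and $O(\log b)$ span, apart from what is done at the nodes.

\begin{lem}[Log Sum Bound]\label{lem:sum}
Give the $b$ leaves of a batch nonnegative weights with sum at most $N$, and let $m_v$ be the total weight below node $v$. Then $\sum_v\bigl(1+\log(m_v+1)\bigr)=O(b\log(\frac Nb+1)+b)$.
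\end{lem}
\begin{proof}
Put $q=\frac Nb+1$ and $r=2^{1/c}$. The nodes of height $j$ have disjoint subtrees, so there are at most $br^{-j}$ of them and their weights sum to at most $N\le bq$. For $t\ge1$ we have $\ln(m+1)\le\ln(t+m)\le\ln t+m/t$. With $t=qr^j$, this bounds the sum of $1+\ln(m_v+1)$ over height $j$ by $br^{-j}(\ln q+j\ln r+2)$. Now sum over $j\ge0$.
\end{proof}

A \textbf{2-3 tree} stores a sequence of items at its leaves. All leaves have the same depth, and each internal node has two or three children. It is \textbf{sorted} if the sequence increases. We identify a subtree with its root $u$, which stores its height and its first and last items, $u\fld{first}$ and $u\fld{last}$. These are filled in from the children in $O(1)$ steps when $u$ is created. A leaf has height $0$, and a tree of height $h$ has at least $2^h$ items. The empty sequence is stored as the empty tree.

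\begin{fact}[Sequential Operations {\cite[Sections 4.9--4.12]{AHU}}]\label{fact:seq}
An access to a sorted 2-3 tree with $m$ items takes $O(1+\log(m+1))$ steps. Two 2-3 trees of heights $g\le h$ can be joined, in either order, into one of height $h$ or $h+1$ in $O(h-g+1)$ steps.
\end{fact}

We run these operations by creating new internal nodes in place of those they would change, which costs only a constant factor more.

A \textbf{hill} is a list of nonempty 2-3 trees made of a prefix with nondecreasing heights followed by a suffix with nonincreasing heights, where each of the two has at most three trees of any one height.

\begin{lem}[Hill Assembly]\label{lem:hill}
A hill with $m$ items in total can be \textbf{assembled} into one 2-3 tree with the same item sequence in $O(1+\log(m+1))$ sequential steps.
\end{lem}
\begin{proof}
Assume $m\ge1$, so all heights are at most $\log m$. Cutting the list in the middle of its tallest trees gives a valid prefix and suffix. Go through the heights $h$ that occur in the prefix, in increasing order. If there are two or three trees of height $h$, put them under a new root. Join the resulting tree, of height $h$ or $h+1$, onto the tree $Z$ built so far.

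After this step $Z$ has height in $[h,h+2]$. Indeed, if the previous step was for height $g<h$, then by induction $Z$ had height between $g$ and $g+2\le h+1$. The same bounds show that the step costs $O(h-g)$, and these costs telescope. Treat the suffix symmetrically and join the two results.
\end{proof}

\subsection{Pipelined Splitting}

Let $T$ be a sorted 2-3 tree and $U$ a set of consecutive leaves. A node is \textbf{inside} $U$ if all its leaves are in $U$. The \textbf{pieces} of $U$ are the maximal subtrees inside $U$. They partition $U$.

\begin{lem}[Pieces Form a Hill]\label{lem:pieces}
The pieces of $U$, listed from left to right, form a hill.
\end{lem}
\begin{proof}
Assume $U$ is neither empty nor everything. The parent of a piece has leaves both in and outside $U$, so it contains the leaf $p$ just before $U$ or the leaf $q$ just after $U$. If $p$ exists, walk from $p$ to the root and list the right siblings of the nodes visited. They cover the leaves after $p$ from left to right, with nondecreasing heights and at most two of each height. The pieces whose parent contains $p$ are exactly the members of this list that are inside $U$, so they cover a prefix of $U$. All other pieces lie in the symmetric list for $q$.
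\end{proof}

Let $I$ be a batch in which each internal node $v$ holds an item $v\fld{pivot}$. Define the \textbf{part} $U_v$ of each node as follows. The part of the root is all of $T$. The left child of $v$ gets the items of $U_v$ that are at most $v\fld{pivot}$, and the right child gets the rest. Let $P_h(v)$ be the set of pieces of $U_v$ of height $h$. It has $O(1)$ members by Lemma~\ref{lem:pieces}. The following procedure delivers these sets to $v$ in decreasing order of $h$.

\begin{defn}[Splitting]~
\begin{block}
\item \textbf{Split( 2-3 tree $T$, batch $I$ ):}
 \begin{block}
 \item Let $H$ be the height of $T$. Start a stream $S$ that yields $\{T\}$ and then $H$ empty sets.
 \item (If $T$ is empty, take $H=0$ and yield just the empty set.)
 \item Call $\f{Down}(I\fld{root},S)$.
 \end{block}
\item \textbf{Down( node $v$, stream $S$ ):}
 \begin{block}
 \item If $v$ is a leaf, read all of $S$, list the trees received from left to right, assemble them, store the result at $v$, and return.
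 \item Set $S':=\f{Start}(\f{Cut}(v\fld{pivot},S))$. Its messages are pairs.
 \item In parallel call $\f{Down}(v\fld{left},S')$ and $\f{Down}(v\fld{right},S')$, where the left child uses only the first component of each pair and the right child only the second.
 \end{block}
\item \textbf{Generator Cut( item $x$, stream $S$ ):}
 \begin{block}
 \item Set $C:=\varnothing$.
 \item For each set $Y$ read from $S$:
  \begin{block}
  \item If all sets read so far are empty and $S$ is not exhausted, go on to the next set.
  \item Set $W:=Y\cup C$.
  \item Set $L:=\{u\in W: u\fld{last}\le x\}$ and $R:=\{u\in W: u\fld{first}>x\}$.
  \item Set $C$ to the set of children of the trees in $W\setminus(L\cup R)$.
  \item Yield $(L,R)$.
  \end{block}
 \end{block}
\end{block}
\end{defn}

\begin{lem}[Splitting Invariant]\label{lem:cut}
Each node $v$ receives $P_j(v),P_{j-1}(v),\dots,P_0(v)$ for some $j\le H$ such that no piece of $U_v$ is taller than $j$. Each iteration of $\f{Cut}$ takes $O(1)$ instructions.
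\end{lem}
\begin{proof}
The first claim holds at the root. Assume it for an internal node $v$. Say that a node of $T$ \textbf{straddles} if it is inside $U_v$ but inside neither child's part. Such a node contains both the last leaf of the left part and the first leaf of the right part, so there is at most one of each height. At the skipped heights no node is inside $U_v$, so there is no straddler and no piece of either child's part.

We show that when $P_h(v)$ is read, $C$ consists of the children of the straddler of height $h+1$, or is empty if there is none. This is true at the first height that is not skipped. Given this, $W$ has $O(1)$ members. They are the nodes of height $h$ inside $U_v$ whose parent is absent, is not inside $U_v$, or straddles. Equivalently, they are the nodes of height $h$ inside $U_v$ that have no parent inside either child's part. Hence $L=P_h(v\fld{left})$ and $R=P_h(v\fld{right})$, and what remains of $W$ is the straddler of height $h$, if any. This restores the invariant and proves the first claim for both children.
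\end{proof}

\begin{thm}[Splitting Costs]\label{thm:split}
If $T$ has $n$ items and $I$ has $b$ leaves, then $\f{Split}(T,I)$ stores a sorted 2-3 tree for $U_v$ at each leaf $v$ of $I$. It takes $O(b\log(\frac nb+1)+b)$ work and $O(\log b+\log n)$ span, with contention at most two.
\end{thm}
\begin{proof}
By Lemmas~\ref{lem:cut} and~\ref{lem:pieces}, a leaf $v$ receives a hill for $U_v$, tallest trees first. Each arriving tree lies before or after all the taller ones, so each set can be added to the ends of the list in $O(1)$ steps by comparing items. Lemma~\ref{lem:hill} then gives the required tree.

\emph{Contention.} A stage that holds a tree either replaces it by its children or passes it to exactly one recipient, and does not touch it again. So the trees held at any time are disjoint, and each is accessed only by its holder. Only stream cells are accessed concurrently, by at most two readers.

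\emph{Work.} Apart from height $0$, the generator at $v$ yields only from the height of the tallest piece of $U_v$ downwards. So it yields at most $1+\log(|U_v|+1)$ messages. The initial stream has at most $1+\log(n+1)$ messages, which we count at the root. Charge each iteration of a reader, including a skipped one, to the message it reads. Each message is charged at most twice. Assembly at a leaf $v$ costs $O(1+\log(|U_v|+1))$. Now apply Lemma~\ref{lem:sum} with $m_v=|U_v|$.

\emph{Span.} Give the initial generator rank $0$, and give the stage at a node of depth $d$ rank $d+1$. The stage at a leaf is its reading loop. Number the round for height $h$ by $H-h$. A path in the execution DAG first descends through calls of $\f{Down}$ and then passes through rounds. It can leave the rounds only at a leaf, after which it passes through one assembly and returns up the recursion. The descent and the return have length $O(\log b)$, the assembly $O(\log n)$, and the rounds $O(\log b+\log n)$ by Lemma~\ref{lem:pipe}.
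\end{proof}

\subsection{Pipelined Joining}

\begin{defn}[Finger Tree]
A \textbf{row} of height $h$ is a list of 2-3 trees of height $h$, possibly with one \textbf{hole} $\square$. A \textbf{closed} row has no hole and zero to three trees. An \textbf{open} row has one to three trees on each side of its hole. A \textbf{finger tree} is a sequence of rows of heights $0,1,\dots,k$ in which the last is closed and all others are open. Substituting each row into the hole of the previous one gives a hill, and the finger tree \textbf{represents} the item sequence of that hill.
\end{defn}

An open row of height $h$ contains at least $2^{h+1}$ items. So a finger tree with $m$ items has at most $1+\log(m+1)$ rows.

A 2-3 tree with $m$ items can be \textbf{unzipped} into a finger tree in $O(1+\log(m+1))$ steps. If $m\le1$, use a single closed row. Otherwise remove the internal nodes on the leftmost and rightmost paths. The remaining children of the root form the closed row. For each smaller height $h$, two nodes of height $h+1$ were removed, and each has one to three remaining children. These form the two sides of row $h$.

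The next generator concatenates two finger trees that arrive as streams of rows. Juxtaposition denotes concatenation of lists. For a list $X$ of at least two trees of equal height, $\f{Group}(X)$ divides $X$ into consecutive pairs, ending with a triple if $|X|$ is odd, and puts each group under a new root.

\begin{defn}[Concatenation]~
\begin{block}
\item \textbf{Generator Concat( stream $A$, stream $B$ ):}
 \begin{block}
 \item Set $C$ to the empty list.
 \item For $h=0,1,2,\dots$, until a closed row is yielded:
  \begin{block}
  \item Read a row $\alpha$ from $A$ and a row $\beta$ from $B$. An exhausted stream supplies the empty closed row.
  \item Set $w:=\alpha\,C\,\beta$.
  \item Let $P$ be the left side of $\alpha$ if $\alpha$ is open, and otherwise the first tree of $w$, if any.
  \item Let $Q$ be the right side of $\beta$ if $\beta$ is open, and otherwise the last tree of $w$, if any.
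  \item Let $X$ list the trees of $w$ that are in neither $P$ nor $Q$.
  \item If $|X|\ge2$, set $C:=\f{Group}(X)$ and yield $P\hole Q$.
  \item Otherwise, set $C$ to the empty list and yield $w$.
  \end{block}
 \end{block}
\end{block}
\end{defn}

For example, the tree $((1\,2)(3\,4)(5\,6))$ unzips into the rows $1\,2\hole5\,6$ and $(3\,4)$. Concatenating it with the single row $7\,8$ first yields $1\,2\hole8$ with carry $(5\,6\,7)$, and then the closed row $(3\,4)(5\,6\,7)$.

\begin{lem}[Joining Invariant]\label{lem:concat}
If $A$ and $B$ are finger trees, then $\f{Concat}(A,B)$ reads them completely and yields a finger tree representing the concatenation of their sequences. Each iteration takes $O(1)$ instructions.
\end{lem}
\begin{proof}
Each of $\alpha,\beta$ contributes at most three trees to $X$. So if $|C|\le6$ then $|X|\le12$, and the next carry again has at most six trees. This bounds the cost of an iteration.

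Let $A_h$ and $B_h$ be the item sequences represented by the rows of height at least $h$ in $A$ and $B$. In iteration $h$, the hole of $\alpha$ stands for $A_{h+1}$, and $A_{h+1}$ is empty if $\alpha$ is closed. The same holds for $\beta$ and $B_{h+1}$. Let $C_h$ be the carry entering iteration $h$, whose trees have height $h$. Identifying trees with their item sequences, put $Z_h=A_h\,C_h\,B_h$. We claim that iteration $h$ yields a valid row, and that this row equals $Z_h$ once its hole, if any, is filled with $Z_{h+1}$.

Suppose $|X|\ge2$. Then $P$ and $Q$ are disjoint and have one to three trees each. Grouping preserves the item sequence of $X$, so
\[
Z_h=P\,A_{h+1}\,X\,B_{h+1}\,Q=P\,Z_{h+1}\,Q .
\]

Suppose $|X|\le1$. Then $\alpha$ and $\beta$ are not both open, since otherwise each would contribute a tree to $X$. If only $\alpha$ is open, then $w=P\hole XQ$ has one or two trees on its right side, and its hole stands for $A_{h+1}=Z_{h+1}$. The case where only $\beta$ is open is symmetric. If neither is open, then $w$ has no hole and at most three trees, it equals $Z_h$, and both streams are exhausted. This proves the claim.

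An open row at height $h$ forces $|Z_0|\ge2^{h+1}$, so a closed row is eventually yielded. By the claim, the output represents $Z_0=A_0B_0$.
\end{proof}

\begin{defn}[Joining]
Let $I$ be a batch with a 2-3 tree, possibly empty, at each leaf. No two of these trees share a node.
\begin{block}
\item \textbf{Join( batch $I$ ):}
 \begin{block}
 \item Read all rows of the stream $\f{Up}(I\fld{root})$, assemble their hill, and return the result.
 \end{block}
\item \textbf{Up( node $v$ ):}
 \begin{block}
 \item If $v$ is a leaf, unzip its tree, start a stream that yields the rows from height $0$ upwards, and return that stream.
 \item In parallel set $A:=\f{Up}(v\fld{left})$ and $B:=\f{Up}(v\fld{right})$.
 \item Return $\f{Start}(\f{Concat}(A,B))$.
 \end{block}
\end{block}
\end{defn}

\begin{thm}[Joining Costs]\label{thm:join}
If the $b$ trees at the leaves of $I$ have $N$ items in total, then $\f{Join}(I)$ returns a 2-3 tree for their concatenation. It takes $O(b\log(\frac Nb+1)+b)$ work and $O(\log b+\log N)$ span, and never has two pending accesses to one location.
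\end{thm}
\begin{proof}
By Lemma~\ref{lem:concat} and induction, the stream at $v$ is a finger tree for the concatenation of the trees below $v$. Lemma~\ref{lem:hill} turns the one at the root into a 2-3 tree.

\emph{Contention.} Each stream has one reader, and a stage never touches a tree after yielding it.

\emph{Work.} Let $m_v$ be the number of items below $v$. The generator at $v$ spends $O(1)$ instructions on each of at most $1+\log(m_v+1)$ rows. Unzipping at a leaf and assembling at the root also cost $O(1+\log(m_v+1))$. Apply Lemma~\ref{lem:sum}.

\emph{Span.} Let the rank of the generator at $v$ be the height of $v$ in $I$, and give the reading loop of $\f{Join}$ the next rank above the root. Number the round for height $h$ by $h$. Since $\f{Up}$ never reads a stream, a path in the execution DAG has at most three segments. The first lies in the recursion and contains at most one unzipping, the second lies in the rounds, and the third is the final assembly. Each has length $O(\log b+\log N)$, the second by Lemma~\ref{lem:pipe}.
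\end{proof}

\section{Batch-Parallel 2-3 Tree}

\begin{defn}[Sorted Access]
An item-sorted batch $I$ of accesses to distinct items is performed on $T$ in three phases, each begun when the previous one has returned.
\begin{enumerate}
\item \textbf{Splitting phase.} By a parallel recursion, set the pivot of each internal node of $I$ to the last item in its left subtree. Call $\f{Split}(T,I)$.
\item \textbf{Execution phase.} By a parallel recursion, perform the access at each leaf of $I$ on the tree stored there, and tag it with its result and the leaf of its item.
\item \textbf{Joining phase.} Set $T:=\f{Join}(I)$.
\end{enumerate}
\end{defn}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $x$ be the item accessed at a leaf $\ell$ of $I$. For each proper ancestor $v$ of $\ell$, we have $x\le v\fld{pivot}$ exactly when $\ell$ is in the left subtree of $v$. The parts are defined by the same rule. So if $x$ is in $T$ then it is in $U_\ell$, and the access has the same result on $U_\ell$ as on $T$. After the execution phase, each pivot still separates the items stored in its left subtree from those in its right subtree. The concatenation of the trees is therefore sorted, and it contains exactly the required items.

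Theorem~\ref{thm:split} bounds the first phase. In the second, the leaves work on disjoint trees, and leaf $\ell$ takes $O(1+\log(|U_\ell|+1))$ steps by Fact~\ref{fact:seq}. This gives the span bound directly and the work bound by Lemma~\ref{lem:sum}. Theorem~\ref{thm:join} bounds the third phase, since $N\le n+b$ implies $\log(\frac Nb+1)\le\log(\frac nb+1)+1$ and $\log N=O(\log b+\log n)$. Splitting and joining never copy a leaf, so the pointers in the tags are valid in the new tree. No step of the argument depends on the schedule.
\end{proof}

\begin{rem}[Repeated Items]
As in \cite{Lim}, the items need not be distinct. The state of an item is either absent, or present with a value. Any sequence of accesses to it acts as a map of constant size: it sends the absent state to a fixed state, and it either keeps present states or sends them all to a fixed state. A segmented scan, which is one pass up $I$ and one pass down, gives the first access to each item the combined map of all accesses to that item. The pivots route the item to this first access, so we apply the map there and do nothing at the others. A second scan distributes the results. The scans add $O(b)$ work and $O(\log b)$ span.
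\end{rem}

\begin{rem}[Additional Fields]
Subtree sizes and parent pointers can be kept at no extra asymptotic cost. The thread that creates a node holds its children, so it can add their sizes and set their parent pointers. The parent pointer of the final root is cleared.
\end{rem}

\section{Optimal Parallel Sorted-Set}

\begin{proof}[Proof of Theorem~\ref{thm:sets}]
Omit parent pointers, and let a change of value create a new leaf. Then the algorithm never writes to an existing tree node, so its input tree survives.

Let $X$ be the set of size $m$ and $Y$ the set of size $n$. Copy $X$ into a batch in $O(m)$ work and $O(\log m)$ span. Performing it on $Y$ as insertions gives $X\cup Y$, and as deletions gives $Y\setminus X$. Performing it as searches tells each leaf whether its item is in $Y$. To get $X\cap Y$ or $X\setminus Y$, put a one-item tree at each wanted leaf and an empty tree at every other leaf, and call $\f{Join}$. The bounds follow from Theorems~\ref{thm:main} and~\ref{thm:join}, as $\log(\frac nm+1)\ge1$.
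\end{proof}

\section{Conclusions}

Once trees are transmitted by height, splitting and joining are both loops with a carry of bounded size, and the optimal bounds follow from Lemmas~\ref{lem:pipe} and~\ref{lem:sum}.

Lim \cite{Lim} asked whether optimal sorted sets exist in the QRMW model when memory is accessed only by reads, writes and test-and-set. Theorem~\ref{thm:sets} shows that they do, and that with the thread primitives of that model even test-and-set is unnecessary. Our threads do wait for threads that they did not fork. We leave open whether an equally simple algorithm with bounded contention exists when forks and waits must be properly nested.

\end{document}
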